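# Sharp degree bounds for cellular automata at high fault rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCann and Pippenger asked what degree a cellular automaton needs to remember a bit at fault rate $1/2-\xi$, and whether such rates can be tolerated in Euclidean space. For adversarial faults we determine the least degree up to $o(\xi^{-2})$. It is attained by translation-invariant rules on $\mathbb Z^2$, or on $\mathbb Z^3$ if there are manufacturing faults. For purely probabilistic faults, majority voting on the same lattices succeeds with degree $(\pi/8+o(1))\xi^{-2}$. We also improve the Evans–Schulman lower bound $\frac14\xi^{-2}$ for arbitrary automata.

## 1. Model and results

An *automaton of degree at most $d$* is a countable set of cells with states $\pm1$. Each cell $v$ has a set $N(v)$ of at most $d$ input cells and an arbitrary Boolean rule $f_v$. Initially every cell holds the same bit $a$. At time $t\ge1$ the *intended value* of $v$ is $Y_t(v)=f_v(X_{t-1})$. The state $X_t(v)$ equals $Y_t(v)$ unless a fault occurs.

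The fault rate is $\varepsilon=1/2-\xi$. We use the fault models of [1].

- *Transient* faults are independent in space and time. *Combined* faults also include manufacturing faults, which are independent in space and permanent. Then $\varepsilon$ is the total rate, split arbitrarily between the two kinds.
- A *probabilistic* fault complements the intended value. An *adversarial* fault lets an omniscient adversary choose the state.

The *error* of an automaton is the supremum of $\Pr[X_t(v)\ne a]$ over $a,v,t$ and all permitted adversaries and splits. The automaton *remembers a bit* if its error is less than $1/2$. Let $D_{\rm adv}(\xi)$ and $D_{\rm pr}(\xi)$ be the least degrees for which this is possible. All bounds on these quantities below hold for both transient and combined faults. Put $L=\ln(1/\xi)$. All asymptotics are as $\xi\to0$.

### Previous results

McCann and Pippenger [1] proved
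$$\tfrac14\xi^{-2}\le D_{\rm pr}\le D_{\rm adv}\le 2\xi^{-2}\ln(4/\xi)+O(1).$$
Their constructions use trees and hyperbolic tessellations. They asked about the logarithmic gap, and whether automata in any Euclidean space tolerate fault rates approaching $1/2$. Toom's theorem [8] and the sequel [2] concern small fault rates.

For probabilistic faults, the formula threshold of Evans and Schulman [4] already gives $D_{\rm pr}\le(\pi/8+o(1))\xi^{-2}$, by majority voting on a directed tree. Makur, Mossel and Polyanskiy [6] obtain the same threshold on random layered graphs with noisy edges.

The lower bound $\frac14\xi^{-2}$ comes from Evans and Schulman [3]. Its percolation refinement [5] gives the same condition when only the degree is known. To my knowledge it has remained the best bound for arbitrary graphs and rules; see [6, 7].

### New results

**Theorem 1 (adversarial faults).** Fix $s\in\mathbb R$ and let
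$$d_s=\frac{L-\frac12\ln(16\pi L)+s}{2\xi^2}.$$
The infimum of the error over all automata of degree at most $d_s$ is
$$\tfrac12-(1-e^{-s}+o(1))\,\xi .$$
An error of this form is achieved by a translation-invariant, monotone, self-dual rule, on $\mathbb Z^2$ for transient faults and on $\mathbb Z^3$ for combined faults. In particular,
$$D_{\rm adv}(\xi)=\frac{1}{2\xi^2}\Big(\ln\frac1\xi-\frac12\ln\ln\frac1\xi-\frac12\ln(16\pi)+o(1)\Big).$$

**Theorem 2 (probabilistic faults, majority voting).** If $\kappa>\pi/8$ and $\xi$ is small, a translation-invariant majority vote of degree at most $\kappa\xi^{-2}$ remembers a bit, on $\mathbb Z^2$ for transient faults and on $\mathbb Z^3$ for combined faults. If $\kappa<\pi/8$ and $\xi$ is small, no majority-vote automaton of that degree remembers a bit, on any graph.

**Theorem 3 (probabilistic faults, arbitrary rules).** For small $\xi$, every automaton of degree at most $0.265\,\xi^{-2}$ forgets its initial configuration under probabilistic transient faults. Precisely, for any two initial configurations and any finite set $S$, the two laws of $X_t|_S$ approach each other exponentially fast in total variation. Hence $D_{\rm pr}(\xi)>0.265\,\xi^{-2}$.

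These results answer both questions of [1]. The logarithm is needed exactly when there is an adversary, and Euclidean lattices suffice. Our lattice rules have range polynomial in $1/\xi$. Dimension three in Theorem 1 is optimal for monotone rules with combined faults, by a theorem of McCann reported in [1].

Theorem 3 shows that the Evans–Schulman bound is not asymptotically tight for automata. The exact constant for $D_{\rm pr}$, between $0.265$ and $\pi/8\approx0.393$, remains open.

## 2. Preliminaries

Throughout, $\rho=2\xi$ and $\xi$ is sufficiently small. Auxiliary constants are local to their sections. Let $\eta_t(v)=-1$ at faults and $+1$ elsewhere. For transient faults these are independent signs of mean $\rho$. A *$u$-copy* of a sign vector is obtained by multiplying its coordinates by independent signs of mean $u$.

We use Hoeffding's inequality, its maximal form, and Finner's inequality [10]. The last says that if $g_j\ge0$ are functions of independent variables, and each variable affects at most two of them, then
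$$\mathbb E\prod_j g_j\le\prod_j(\mathbb E g_j^2)^{1/2}.\tag{1}$$

**Reduction to transient faults.** Given a rule on $\mathbb Z^2$, let the cell $(v,z)\in\mathbb Z^3$ apply it to the plane at height $z+1$. The state of $(v,z)$ at time $t$ arises from the planes at heights $z+t-j$ at times $j\le t$. These planes are distinct, so the relevant faults are independent even in the combined model. Thus the three-dimensional automaton has the same error under combined faults as the planar one has under transient faults. Lower bounds for transient faults also apply to combined faults. From now on all faults are transient.

Let $S_d$ be a sum of $d$ independent signs of mean $\rho$, and put $q_d=\Pr[S_d<0]+\frac12\Pr[S_d=0]$.

**Lemma 4.**

(a) The $\rho$-copies of any two sign vectors of the same length $n\le d$ have total variation distance at most $1-2q_d$.

(b) If $d=d_s+O(1)$, then $q_d\sim\Pr[S_d\le0]\sim2e^{-s}\xi$.

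*Proof.* (a) The number $q_d$ is the Bayes error for distinguishing the all-plus and all-minus vectors of length $d$. Any other pair of laws is obtained from this pair by discarding coordinates, negating coordinates and appending independent ones.

(b) For $j\ge0$ with $j\equiv d \pmod 2$,
$$\Pr[S_d=-j]=2^{-d}\binom d{(d+j)/2}\,(1-\rho^2)^{d/2}\Big(\frac{1-\rho}{1+\rho}\Big)^{j/2}.$$
The factor $2^{-d}\binom d{(d+j)/2}$ is at most $(1+o(1))\sqrt{2/(\pi d)}$, with asymptotic equality for $j=o(\sqrt d)$. Also $1/\rho=o(\sqrt d)$, $d\rho^4\to0$ and $\rho^2d\sim2L$. Summing the geometric series gives
$$\Pr[S_d\le 0]\sim\frac{e^{-2\xi^2d}}{\rho\sqrt{2\pi d}}\sim2e^{-s}\xi.$$
The term $j=0$ is negligible. ∎

### A stability lemma

Write $|\cdot|$ for the maximum norm on $\mathbb Z^2$. Put $e_0=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$ and
$$\lambda_1(x)=-x_1,\qquad\lambda_2(x)=-x_2,\qquad\lambda_3(x)=x_1+x_2.$$
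The next lemma is a rescaled form of Toom's theorem. Its proof follows Toom [8] and the simplifications of Berman–Simon and Gács [9].

**Lemma 5.** For every integer $K\ge1$ there are $C,\gamma>0$ with the following property. Let $r\ge1$ be an integer and let $\beta_1+\beta_2+\beta_3\ge5$. Let $\omega(v,n)$, for $v\in\mathbb Z^2$ and $n\ge1$, be independent random variables, and let $\mathcal F_n$ be generated by those of time at most $n$. Suppose random sets $\mathcal B_n\subseteq\mathbb Z^2$, with $\mathcal B_1=\emptyset$, and events $A(v,n)$ satisfy:

1. $A(v,n)$ is determined by $\mathcal F_{n-1}$ and the $\omega(u,n)$ with $|u-v|\le Kr$, and $\Pr[A(v,n)\mid\mathcal F_{n-1}]\le p$.
2. If $v\in\mathcal B_{n+1}$ and $A(v,n)$ fails, then for each $i$ there is $u_i\in\mathcal B_n$ with $|u_i-v|\le Kr$ and $\lambda_i(u_i-v)\ge\beta_ir$.

Then $\Pr[v\in\mathcal B_n]\le C(r^2p)^\gamma$ for all $v,n$.

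*Proof.* Partition the plane into $r\times r$ squares indexed by $\mathbb Z^2$. A *site* is a square together with a time. A site at time $n$ is *bad* if it meets $\mathcal B_n$, and *marked* if $A(v,n-1)$ occurs for some $v$ in it. By condition 2 and rounding, each unmarked bad site $x$ has bad *parents* $\pi_1x,\pi_2x,\pi_3x$ one step earlier and within distance $K$, with
$$\lambda_i(\pi_ix-x)\ge\beta_i',\qquad\beta'=(\beta_1-1,\beta_2-1,\beta_3-2).$$
Note that $\sum_i\beta_i'\ge1$. Marked sites are given no parents.

Fix a bad site $o$, and consider the finite graph of sites reached from it by parent edges. A *cluster* at time $n$ is the set of time-$n$ sites in one component of this graph restricted to times at most $n$. A marked site is a cluster by itself. The *children* of any other cluster are the clusters containing parents of its sites. A *fork* is a pair of parents of one site. By the definition of a cluster, forks join its children into a connected graph.

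Let $M=12K+1$.

*Claim.* Given three sites $x^1,x^2,x^3$ of a cluster, called poles, there is a connected graph of parent edges and forks that contains the poles and some number $m\ge1$ of marked sites from the cluster's component, and has at most $M(m-1)-3\sum_i\lambda_i(x^i)$ edges.

For a marked site this holds because $\sum_i\lambda_i=0$. Otherwise put $y^i=\pi_ix^i$. Take a minimal tree of children and forks connecting the children that contain the $y^i$. Say it has $j$ children and $j-1$ forks. For each child $D$ in the tree, let its $i$th pole $x_D^i$ be $y^i$ if $y^i\in D$. Otherwise let it be the endpoint in $D$ of the first fork on the way to $y^i$.

Each fork supplies exactly one pole of each index. Its endpoints are within distance $2K$, so it contributes at least $-4K$ to the sum of the $\lambda_i$ over poles. Therefore
$$\sum_D\sum_i\lambda_i(x^i_D)\ge\sum_i\lambda_i(x^i)+1-4K(j-1).$$
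Apply induction on time to the children, and add the forks and the three edges $x^iy^i$. By minimality both endpoints of each fork are poles, so the resulting graph is connected. If the children supply $m$ marked sites in total, its number of edges is at most
$$3+(j-1)+M(m-j)-3\Big(\sum_i\lambda_i(x^i)+1-4K(j-1)\Big)=M(m-1)-3\sum_i\lambda_i(x^i).$$
This proves the claim.

Take all three poles equal to $o$. For some $m\ge1$, the site $o$ lies in a connected set of at most $Mm$ sites containing $m$ marked sites. The graph of possible edges has degree bounded in terms of $K$. So there are at most $C_0^m$ choices for those marked sites, with $C_0=C_0(K)$.

Put $\gamma=(2K+1)^{-2}$. Among any $m$ sites, at least $\gamma m$ have spatial indices congruent modulo $2K+1$. By condition 1 and successive conditioning in time, they are all marked with probability at most $(r^2p)^{\gamma m}$, provided $r^2p\le1$. If $C_0(r^2p)^\gamma\le\frac12$, summing over $m$ proves the lemma with $C=2C_0$. Otherwise that bound is trivial. ∎

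## 3. Proof of Theorem 1

### Lower bound

Fix any cell $v$ and time $t\ge2$, and let $d=\lfloor d_s\rfloor$. The adversary complements at all faults before time $t$ and writes $-a$ at all faults at time $t$. Then $X_{t-1}$ is a $\rho$-copy of $Y_{t-1}$. By Lemma 4(a) and convexity of total variation, $\Pr[Y_t(v)\ne a]\ge q_d$ for at least one value of $a$. For that value,
$$\Pr[X_t(v)\ne a]\ge\varepsilon+(1-\varepsilon)q_d=\tfrac12-(1-e^{-s}+o(1))\xi.$$

### The rule

Let $\theta=1/2000$, and let $k$ be a large constant chosen below. Put
$$\ell=\lfloor d_s/(3k)\rfloor,\qquad d=3k\ell,\qquad R=7\ell,\qquad h_j=(0,2^j)\quad(1\le j\le k).$$
We may assume $2^{k+1}\le\ell\le\xi^{-3}$. A *window* is a segment $W(u)=u+\{0,\dots,\ell-1\}\times\{0\}$.

Cell $v$ reads the $3k$ disjoint windows $W(v+Re_i+h_j)$, for $0\le i\le2$ and $1\le j\le k$. It sums the states in each window, clips each sum to $[-\rho\ell,\rho\ell]$, and takes the sign of the total. One fixed input breaks ties. Clipping of this kind goes back to Huber's robust tests [11].

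The rule is monotone and self-dual. We may therefore take $a=1$ and let the adversary always write $-1$, so that $X_t=\min(Y_t,\eta_t)$. It suffices to prove, uniformly in $v$ and $t\ge1$, that
$$\Pr[Y_{t+1}(v)=-1]\le q_d+o(\xi).\tag{2}$$

Call a window *spoiled* at time $t$ if $Y_t=-1$ somewhere in it. Put
$$\Delta_t(u)=\Big(\rho\ell-\sum_{w\in W(u)}\eta_t(w)\Big)_+ .$$
An unspoiled window $W(u)$ contributes at least $\rho\ell-\Delta_t(u)$ to the total. A spoiled window contributes at least $-\rho\ell$. So if $b$ of the windows read by $v$ are spoiled at time $t$, then
$$Y_{t+1}(v)=-1\quad\Longrightarrow\quad\sum_{i,j}\Delta_t(v+Re_i+h_j)\ge\Big(1-\frac{2b}{3k}\Big)\rho d.\tag{3}$$

### Spoiled windows are rare

Let $\Delta_t^*(u)=\max_{u'\in W(u)}\Delta_t(u')$. This is at most twice the largest absolute centred partial sum of $2\ell-1$ consecutive signs. The maximal Hoeffding inequality gives $\Pr[\Delta^*\ge x]\le2e^{-x^2/(16\ell)}$, and hence $\mathbb E\exp((\Delta^*)^2/(32\ell))\le3$.

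Call $W(u)$ *unlucky* at time $t$ if $\sum_{i,j}\Delta^*_t(u+Re_i+h_j)\ge\rho d/4$. The $3k$ terms are independent. By Cauchy–Schwarz and Markov's inequality,
$$\Pr[W(u)\text{ is unlucky}]\le3^{3k}e^{-\rho^2d/512}\le\xi^{1/300}.$$

Let $\mathcal B_t$ be the set of $v$ for which more than $\theta k$ of the windows $W(v+h_j)$ are spoiled at time $t$. Then $\mathcal B_1=\emptyset$. If at most one of the three points $w+Re_i$ lies in $\mathcal B_t$, then $w$ reads $b\le(1+2\theta)k$ spoiled windows, and $1-2b/(3k)\ge1/4$. Thus (3) gives:

> (∗) If $W(u)$ is spoiled at time $t+1$ and is not unlucky at time $t$, then for some $w\in W(u)$ at least two of the points $w+Re_i$ lie in $\mathcal B_t$.

Let $A(v,t)$ be the event that more than $\theta k$ of the windows $W(v+h_j)$ are unlucky at time $t$. Whether the $j$th is unlucky depends on horizontal segments starting at the points $v+Re_i+h_j+h_{j'}$. Since $2^j+2^{j'}$ determines $\{j,j'\}$, each sign $\eta_t(\cdot)$ affects at most two values of $j$. By (1) and a union bound over sets of indices,
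$$\Pr[A(v,t)]\le p:=2^k\xi^{\theta k/600}.$$

Apply Lemma 5 with $\omega=\eta$, $r=\ell$, $K=9$ and $\beta=(-1,-1,7)$. Condition 1 is immediate. For condition 2, suppose $v\in\mathcal B_{t+1}$ and $A(v,t)$ fails. Then (∗) applies to some $W(v+h_j)$ and gives a point $w\in v+[0,\ell]^2$. On any two of $e_0,e_1,e_2$, the maxima of $\lambda_1,\lambda_2,\lambda_3$ are $0,0,1$. This supplies the points $u_i$.

The constants $C,\gamma$ do not depend on $k$. Choose $k$ so that $\gamma(\theta k/600-6)>5$. Lemma 5, followed by (∗), gives for all $v,u,t$
$$\Pr[v\in\mathcal B_t]\le\xi^5,\qquad\Pr[W(u)\text{ is spoiled at time }t]\le\xi^{1/300}+3\ell\xi^5\le2\xi^{1/300}.\tag{4}$$

### Proof of (2)

The number $b$ of spoiled windows read by $v$ at time $t$ is independent of $\eta_t$. Suppose the sum in (3) is at least $x\rho d$, where $x>0$. Then for some nonempty set $J$ of the windows, the sum of $\eta_t$ over their union is at least $x\rho d$ below its mean. For a given $J$, Hoeffding's inequality bounds the probability of this by
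$$\exp\Big(-\frac{x^2\rho^2d^2}{2|J|\ell}\Big)=\xi^{\,3kx^2/|J|-o(1)}.$$
Split the event $Y_{t+1}(v)=-1$ into three cases.

- **$b=0$.** Take $x=1$. The set of all $3k$ windows contributes $\Pr[S_d\le0]=q_d+o(\xi)$. Each of the boundedly many proper subsets contributes $o(\xi)$.
- **$1\le b\le3\theta k$.** Take $x=1-2\theta$. By (4), $\Pr[b\ge1]\le6k\xi^{1/300}$. The contribution is at most $\xi^{1/300+(1-2\theta)^2-o(1)}=o(\xi)$.
- **$b>3\theta k$.** Some $v+Re_i$ lies in $\mathcal B_t$. This has probability at most $3\xi^5$.

This proves (2) and Theorem 1. ∎

## 4. Proof of Theorem 2

We choose a neighbourhood for which local averages evolve almost deterministically, and behave like a slow version of Toom's rule.

### The deterministic map

Fix a small $\tau>0$ with $c:=\frac\pi2(1+\tau)^2<4\kappa$. Let $\Phi$ be the standard normal distribution function, and put
$$\sigma=\sqrt{6\tau/c},\qquad\varphi(x)=\frac{2\Phi(\sqrt c\,\sigma x)-1}{\sigma},$$
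$$\Psi(x,y,z)=\Big(1-\frac{2\tau}5\Big)\varphi(x)+\frac\tau5\big(\varphi(y)+\varphi(z)\big).$$
The map $\Psi$ increases in each argument. On bounded sets, Taylor expansion gives
$$\Psi(x,y,z)=x+\tau\Big(x-x^3+\frac{y+z-2x}5\Big)+O(\tau^2).$$
For small fixed $\tau$ there is therefore $\zeta>0$ such that:

- **(a)** $\Psi(x,x,x)\ge x+2\zeta$ for $-1/\sigma\le x\le-1.1$.
- **(b)** $\Psi(0.6,0.6,-1.1)=\Psi(0.6,-1.1,0.6)\ge0.6+2\zeta$.
- **(c)** $\Psi(x,0.6,0.6)\ge x+2\zeta$ for $-1.1\le x\le0.6$.

In (b) the coefficient of $\tau$ is $0.044$. In (c) it is $0.24+0.6x-x^3\ge0.06$. In (a) it is $0.231$ at $x=-1.1$, and the rest of the range follows because $\varphi(x)/x$ decreases in $|x|$.

### The neighbourhood

Take $d$ odd with $\rho^2d\to c$. Put
$$T_0=\lceil2/(\sigma\zeta)\rceil,\qquad T=(3T_0+2)T_0,\qquad r=d^2,\qquad R=(6T+5)r.$$
Start with the points $(j,j^2)$ for $1\le j\le d$. Translate $\lfloor\tau d/5\rfloor$ of them by $Re_1$, and equally many others by $Re_2$. Call the resulting set $N$. Cell $v$ takes the majority over $v+N$.

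A sum of two elements of $N$ determines the unordered pair, as one sees by reducing modulo $R$. So any cell is read by at most two cells of $v+N$.

By symmetry take $a=1$. Define
$$x_t(v)=\frac1{\sigma d}\sum_{w\in v+N}Y_t(w),\qquad\underline x_t(v)=\min_{|w-v|\le r}x_t(w).$$
Condition on the faults before time $t$, which determine $Y_t$. By the Berry–Esseen theorem, $Y_{t+1}(w)$ has conditional mean $\sigma\varphi(x_t(w))+o(1)$, uniformly. Say that a *glitch* occurs at $(v,t+1)$ if
$$x_{t+1}(v)<\Psi\big(\underline x_t(v),\underline x_t(v+Re_1),\underline x_t(v+Re_2)\big)-\zeta.$$
By (1) and Hoeffding's lemma, the centred sum of $Y_{t+1}$ over $v+N$ has conditional moment generating function at most $e^{du^2}$ at $u$. So a glitch has conditional probability at most $e^{-c_1d}$, where $c_1>0$ depends only on $\tau$.

### Erosion

Call a space-time point *good* if $x_t(v)\ge0.6$ there. Let $t_n=1+(n-1)T$, and let $\mathcal B_n$ be the set of points that are not good at time $t_n$. Then $\mathcal B_1=\emptyset$.

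The *cone* of $(v,n)$ consists of the points $(w,t_n+j)$ with $0\le j\le T$ and $|w-v|\le(T-j)(R+r)$. Let $A(v,n)$ be the event of a glitch in the cone with $j\ge1$. Group the faults at each cell during $[t_n,t_{n+1})$ into one variable. Condition 1 of Lemma 5 then holds with
$$K=(T+1)(6T+6),\qquad p=T(2Kr+1)^2e^{-c_1d}.$$

Suppose $A(v,n)$ fails. Let $H_i(z,j)$ be the statement that every cone point $(w,t_n+j)$ with $\lambda_i(w-v)\ge z$ is good. Three implications hold within the cone.

1. $H_i(z,j)$ implies $H_i(z+R+2r,j+1)$. This is (c) at $x=0.6$.
2. For $j\ge T_0$, $H_i(z,j)$ implies $H_i(z+2r,j+1)$. Indeed, by (a) all cone values are at least $-1.1$ from step $T_0$ onwards. At least one of $\lambda_i(e_1),\lambda_i(e_2)$ is nonnegative, so (b) applies.
3. For $j\ge T_0$, $H_3(z,j)$ implies $H_3(z-R+2rT_0,j+T_0)$. Indeed, $\lambda_3(e_1)=\lambda_3(e_2)=1$. By implication 2, (c) and induction on $m$, the cone points at step $j+m$ with $\lambda_3(w-v)\ge z-R+2rm$ have value at least $\min(0.6,-1.1+m\zeta)$.

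Use implication 1 for the first $T_0$ steps. For the remaining steps use implication 2 if $i=1,2$, and use implication 3 a total of $3T_0+1$ times if $i=3$. It follows that $H_i(\beta_ir,0)$ makes $v$ good at time $t_{n+1}$, where
$$\beta_1r=\beta_2r=-T_0R-2rT,\qquad\beta_3r=(2T_0+1)R-2rT.$$
Since $\sum_i\beta_i=R/r-6T=5$, this is condition 2 of Lemma 5.

Hence $\Pr[v\in\mathcal B_n]$ is exponentially small in $d$, uniformly in $v,n$. If the base of a cone is good and there is no glitch, the whole cone is good. A union bound therefore shows that every $(v,t)$ is good with probability $1-o(1)$, uniformly. Thus
$$\mathbb EX_{t+1}(v)=\rho\,\mathbb EY_{t+1}(v)\ge\rho\big(\sigma\varphi(0.6)-o(1)\big)>0$$
uniformly in $v,t$, and the automaton remembers a bit.

### Optimality among majority votes

Couple the runs from $a=\pm1$ as follows. Each cell keeps its intended value with probability $\rho$, and otherwise takes a uniform sign common to both runs. Then $Y_t^+\ge Y_t^-$.

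By the local limit theorem, an input to a majority of $n$ independent signs with means $\pm\rho$ is pivotal with probability at most $(1+o(1))\sqrt{2/(\pi n)}$, as $n\to\infty$ and $\rho\to0$. Changing one intended input from $-1$ to $1$ changes the expected vote by $2\rho$ times this probability. So $u_t=\sup_v\mathbb E[Y_t^+(v)-Y_t^-(v)]$ satisfies
$$u_{t+1}\le\big(\sqrt{8\kappa/\pi}+o(1)\big)u_t.$$
For $\kappa<\pi/8$ this gives $u_t\to0$. ∎

## 5. Proof of Theorem 3

The bound of [3, 5] can be proved by replacing each noisy input with a noiseless one that is seen with probability $\rho^2$. That argument ignores the information lost when a rule compresses its inputs to one bit. We quantify this loss for inputs of low influence, and treat shared inputs and influential inputs separately.

Set
$$d=\lfloor1.06/\rho^2\rfloor,\qquad\alpha=\cos(\pi/9)>0.93969,\qquad\sigma^{-2}=1.772 .$$

### 5.1 Two cited inequalities

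Let $\mu$ be a product measure on $\{\pm1\}^n$ whose one-coordinate probabilities are all at least $1/4$. Let $T_r^\mu$ be the averaging operator that resamples each coordinate with probability $1-r$. Put $\mathrm{Inf}_w(f)=\mathbb E_\mu\mathrm{Var}_w f$.

**Hypercontractivity** [13, Chapter 10]. If $q>2$ and $0\le r\le(q-1)^{-1/2}4^{1/q-1/2}$, then $\|T^\mu_rG\|_2\le\|G\|_{q/(q-1)}$.

Taking $q=8$ and applying Hölder's inequality, any $G$ vanishing outside a set $\Gamma$ satisfies
$$\|T_r^\mu G\|_2^2\le\mu(\Gamma)^{3/4}\|G\|_2^2\qquad(0\le r\le1/5).\tag{5}$$

**Majority Is Stablest** [12, Theorem 4.4]. For every $\delta>0$ there is $\tau>0$, independent of $n$ and $\mu$, with the following property. If $|f|\le1$ and $\mathrm{Inf}_w(T^\mu_{1/3}f)\le\tau$ for all $w$, then
$$\langle f,T^\mu_\alpha f\rangle\le\mathbb E[\operatorname{sgn}(z-G_1)\operatorname{sgn}(z-G_2)]+\delta.$$
Here $2\Phi(z)-1=\mathbb E_\mu f$, and $G_1,G_2$ are standard Gaussians with correlation $\alpha$. (The hypothesis in [12] concerns influences up to degree $k$, which are at most $9^k\tau$.)

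At correlation $\cos\theta$, the Gaussian expectation equals
$$1-\frac2\pi\int_0^\theta e^{-z^2/(1+\cos u)}\,du.$$
The integrand is nonincreasing, and at $\theta=\pi/2$ the expression equals $(\mathbb E_\mu f)^2$. So for a suitable absolute $\tau$, such functions $f$ satisfy
$$\langle f,T_\alpha^\mu f\rangle\le\tfrac79+\tfrac29(\mathbb E_\mu f)^2+10^{-4}.\tag{6}$$

Write $\mu_y$ for the law of a $\rho$-copy of $y$, write $\mu_0$ for the uniform measure, and put $T_r=T_r^{\mu_0}$. If $X'$ is a $(\rho/r)$-copy of $y$, expanding $G$ in products of the $x_w-\rho y_w$ gives
$$\mathbb E\,T_rG(X')=\mathbb E_{\mu_y}G,\qquad\mathbb E\,(T_rG(X'))^2=\|T_{r'}^{\mu_y}G\|^2_{L^2(\mu_y)},\qquad r'^2=\frac{r^2-\rho^2}{1-\rho^2}\le r^2.\tag{7}$$

### 5.2 A single rule

**Lemma 6.** There is an absolute integer $M$ with the following property. Let $|P|\le d$ and $f:\{\pm1\}^P\to[-1,1]$. Consider the observation that shows a $(\rho/\sqrt\alpha)$-copy of $y\in\{\pm1\}^P$ with probability $1/2$, and otherwise shows nothing. There are a set $D\subseteq P$ of size $\min(M,|P|)$ and a real function $\widetilde Z$ of this observation such that, for every $y$,
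$$\mathbb E\widetilde Z=\sigma\,\mathbb E_{\mu_y}\bar f,\qquad\mathbb E\widetilde Z^2\le1.$$
Here $\bar f$ is $f$ averaged uniformly over the coordinates in $D$.

*Proof.* Let $\partial_wf$ be half the difference between the values of $f$ at $x_w=1$ and $x_w=-1$. Under the uniform measure,
$$\sum_w\|T_{1/2}\partial_wf\|_2^2=\sum_A|A|\,4^{1-|A|}\hat f(A)^2\le1.$$
Let $D$ index the largest terms on the left. Then $\|T_{1/2}\partial_w\bar f\|_2^2\le1/M$ for every $w$.

A $2\rho$-copy $X''$ of $y$ has a density, relative to $\mu_0$, of $L^2$ norm at most $(1+4\rho^2)^{d/2}<9$. By (7), Cauchy–Schwarz and $|\partial_w\bar f|\le1$,
$$\mathrm{Inf}_w(T^{\mu_y}_{1/3}\bar f)\le\|T^{\mu_y}_{1/3}\partial_w\bar f\|_{L^2(\mu_y)}^2\le\mathbb E\,(T_{1/2}\partial_w\bar f(X''))^2\le9M^{-1/2}.$$
Choose $M$ so large that (6) applies to $\bar f$ under every $\mu_y$.

Put $F(y)=\mathbb E_{\mu_y}\bar f$. By the central limit theorem, $1-2q_d\to2\Phi(\sqrt{1.06})-1<0.697$. So Lemma 4(a) gives a number $m$ with $|F(y)-m|\le0.697$ for all $y$.

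Put $b=4m/9$ and $g=T_{\sqrt\alpha}\bar f$. Define $\widetilde Z=\sigma(2g(X')-b)$ if the copy $X'$ is shown, and $\widetilde Z=\sigma b$ otherwise. Its mean is $\sigma F(y)$. By (6) and (7),
$$\begin{aligned}\mathbb E\widetilde Z^2&=2\sigma^2\big(\mathbb Eg(X')^2-bF+b^2/2\big)\\&\le2\sigma^2\big(\tfrac79+\tfrac29(F-m)^2+10^{-4}\big)\le2\sigma^2\cdot0.886=1.\qquad∎\end{aligned}$$

### 5.3 Information

Let a uniform sign $\Theta$ select one of the two initial configurations. For a finite-valued observation $O$, define
$$I(O)=\mathbb E\big[\mathbb E[\Theta\mid O]^2\big]=\max_G\ \mathbb E\big[2\Theta G(O)-G(O)^2\big].$$
Randomized processing of $O$ cannot increase $I$. If $O$ includes a variable independent of $\Theta$, then $I(O)$ is the average of its values conditional on that variable.

We also use a *substitution rule*. Let $Z$ be a sign, let $Y$ be any random variable, and let $\widetilde Z$ be a real function of $(O,O')$. Suppose that, conditionally on $(\Theta,Y,O)$, the variable $\widetilde Z$ has the same mean as $Z$ and second moment at most $1$. Then
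$$I(O,Z)\le I(O,O').$$
To see this, write $G=G_0(O)+G_1(O)Z$ and replace $Z$ by $\widetilde Z$.

Let $I_t(S)$ be the information in a $\sigma$-copy of $Y_t|_S$.

**Proposition 7.** There is an absolute $\lambda>0$ such that the following holds for small $\xi$. If
$$I_t(S)\le J\big((1+\lambda)^{|S|}-1\big)\quad\text{for all finite }S,$$
then the same holds at time $t+1$ with $0.9999J$ in place of $J$.

*Proof.* Write $Y=Y_t$.

**Step 1: fixed observations.** Let $0<u\le\sigma$. By the substitution rule, a $u$-copy of $Y(w)$ can be replaced by a $\sigma$-copy shown with probability $u^2/\sigma^2$. For this, take $\widetilde Z$ to be $\sigma/u$ times the shown sign, or $0$ if nothing is shown. Hence any finite family of independent $u_w$-copies of distinct cells, with all $u_w\le\sigma$, has information at most
$$J\Big(\exp\Big(\lambda\sum_wu_w^2/\sigma^2\Big)-1\Big).\tag{8}$$
We call $\sum_wu_w^2/\sigma^2$ the *cost* of the family.

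**Step 2: separating the rules.** Fix $S$. Let $B$ be the set of cells read by at least two members of $S$, and put $P_v=N(v)\setminus B$. The sets $P_v$ are disjoint. We must bound the information in $(Z_v)_{v\in S}$, where $Z_v$ is a $\sigma$-copy of $f_v(X)$ and $X$ is a $\rho$-copy of $Y$.

Generate $X$ as follows. First draw $X_B$. Apply Lemma 6 to each restriction $f_v(X_B,\cdot)$, and list the resulting set $D$ in $\min(M,|P_v|)$ *slots* belonging to $v$. Declare each slot *open* with probability $\rho/\sigma$, independently of everything else. For $w\in P_v$, let $X(w)$ be:

- a $\sigma$-copy of $Y(w)$, if $w$ occupies an open slot;
- a uniform sign, if $w$ occupies a closed slot;
- a $\rho$-copy of $Y(w)$, otherwise.

This gives $X$ its correct law.

Condition on the set $\Omega$ of open slots, and let $S_\Omega$ be the set of their owners. Reveal $X_B$, and reveal $X_{P_v}$ for each $v\in S_\Omega$. The signs $Z_v$ with $v\in S_\Omega$ can then be dropped. For each other $v$, apply the substitution rule with the variable $\widetilde Z$ of Lemma 6. This is valid because the $Z_v$ are independent given $\Theta,Y,X_B,\Omega$. We obtain
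$$I_{t+1}(S)\le\mathbb E_{\Omega,H}\,I(O_{\Omega,H}),$$
where $H$ is an independent uniformly random subset of $S$. The observation $O_{\Omega,H}$ consists of $X_B$, the vectors $X_{P_v}$ for $v\in S_\Omega$, and $(\rho/\sqrt\alpha)$-copies of $Y|_{P_v}$ for $v\in H\setminus S_\Omega$.

**Step 3: removing adaptivity.** Fix $\Omega$ and $H$. We cannot yet apply (8), because the tuple $\mathbf w$ of cells in the open slots depends on $X_B$. It depends only on $X_{B'}$, where
$$B'=B\cap\bigcup_{v\in S_\Omega}N(v),\qquad|B'|\le d|\Omega|.$$
The tuple has at most $d^{|\Omega|}$ possible values. For each value, let $\Gamma_{\mathbf w}$ be the set of values of $X_{B'}$ that produce it. Let $O_{\mathbf w}$ be the observation obtained by putting $\mathbf w$ in the open slots regardless of $X_B$, and using $\rho$-copies on the rest of $P_v$ for $v\in S_\Omega$.

On the event $X_{B'}\in\Gamma_{\mathbf w}$, one can generate $O_{\Omega,H}$ from $O_{\mathbf w}$ by overwriting the closed slots with uniform signs. These events are disjoint, so
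$$I(O_{\Omega,H})\le\sum_{\mathbf w}\max_G\ \mathbb E\big[2\Theta G(O_{\mathbf w})-G(O_{\mathbf w})^2\big],\tag{9}$$
where each maximum is over functions $G$ that vanish unless $X_{B'}\in\Gamma_{\mathbf w}$.

The density of $\mu_y$ on $B'$, relative to $\mu_0$, has fourth moment at most $e^{7\rho^2|B'|}$. Hölder's inequality therefore gives, for every $y$,
$$\mu_y(\Gamma_{\mathbf w})^{3/4}\le\theta_{\mathbf w}:=e^{2|\Omega|}\mu_0(\Gamma_{\mathbf w})^{9/16}.$$

Let $O'_{\mathbf w}$ be $O_{\mathbf w}$ with $5\rho$-copies in place of the $\rho$-copies on $B'$. Given $G$, obtain $G'$ by applying $T_{1/5}$ in the coordinates of $B'$. Condition on $\Theta$, $Y$ and the other observed coordinates. By (5) and (7), $G'(O'_{\mathbf w})$ has the same mean as $G(O_{\mathbf w})$, and at most $\theta_{\mathbf w}$ times its second moment. So the term of (9) indexed by $\mathbf w$ is at most
$$\max_{G'}\ \mathbb E\big[2\Theta G'-G'^2/\theta_{\mathbf w}\big]=\theta_{\mathbf w}\,I(O'_{\mathbf w}).$$
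The sets $\Gamma_{\mathbf w}$ form a partition, so concavity gives
$$\sum_{\mathbf w}\theta_{\mathbf w}\le\Lambda^{|\Omega|},\qquad\Lambda=e^2d^{7/16}.$$

**Step 4: adding the costs.** Put
$$U_v=\frac{\rho^2}{\sigma^2}\Big(\frac{|N(v)\cap B|}2+\frac{|P_v|}\alpha\,\mathbf 1_{v\in H}\Big).$$
These variables are independent of each other and of $\Omega$. They lie in $[0,2]$ and satisfy
$$\mathbb EU_v\le\frac{\rho^2d}{2\alpha\sigma^2}\le\frac{1.06\cdot0.886}{0.93969}<0.9995.$$
Fix $\lambda>0$ so small that these bounds imply $\mathbb Ee^{\lambda U_v}\le(1+\lambda)^{0.9997}$.

Every cell of $B$ has at least two readers in $S$. So the cost of $O'_{\mathbf w}$ is at most
$$\sum_vU_v+|\Omega|+25\rho^2d|\Omega|/\sigma^2\le\sum_vU_v+50|\Omega|.$$
Combining (8) with Steps 2 and 3, and using $\Lambda\ge1$,
$$I_{t+1}(S)\le J\Big(\mathbb E\big[(\Lambda e^{50\lambda})^{|\Omega|}\big]\,(1+\lambda)^{0.9997|S|}-1\Big).$$
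There are at most $M|S|$ slots, so the remaining expectation is at most $\exp(M|S|\rho\Lambda e^{50\lambda}/\sigma)$. Since $\rho\Lambda=O(\rho^{1/8})$, this is at most $(1+\lambda)^{0.0002|S|}$ for small $\xi$, uniformly in $S$. Finally, by convexity,
$$(1+\lambda)^{0.9999|S|}-1\le0.9999\big((1+\lambda)^{|S|}-1\big).\qquad∎$$

The hypothesis of Proposition 7 holds at $t=1$ with $J=1/\lambda$, because $I\le1$. So $I_t(S)$ decays exponentially in $t$ for every finite $S$.

The vector $X_t|_S$ can be generated as a $(\rho/\sigma)$-copy of a $\sigma$-copy of $Y_t|_S$. The total variation distance between its two laws is therefore
$$\mathbb E\,\big|\mathbb E[\Theta\mid X_t|_S]\big|\le I_t(S)^{1/2}.$$
Since $1.06/\rho^2=0.265/\xi^2$, this proves Theorem 3. ∎

## References

1. M. McCann and N. Pippenger, *Fault tolerance in cellular automata at high fault rates*, arXiv:0709.0967.
2. M. McCann and N. Pippenger, *Fault tolerance in cellular automata at low fault rates*, arXiv:1207.5550.
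3. W. S. Evans and L. J. Schulman, *Signal propagation and noisy circuits*, IEEE Trans. Inform. Theory 45 (1999).
4. W. S. Evans and L. J. Schulman, *On the maximum tolerable noise of k-input gates for reliable computation by formulas*, IEEE Trans. Inform. Theory 49 (2003).
5. Y. Polyanskiy and Y. Wu, *Strong data-processing inequalities for channels and Bayesian networks*, in Convexity and Concentration, Springer, 2017.
6. A. Makur, E. Mossel and Y. Polyanskiy, *Broadcasting on random directed acyclic graphs*, arXiv:1811.03946.
7. C. Sun, *Noise quantification and control in circuits via strong data-processing inequalities*, arXiv:2507.15108.
8. A. L. Toom, *Stable and attractive trajectories in multicomponent systems*, in Multicomponent Random Systems, Dekker, 1980.
9. P. Gács, *A new version of Toom's proof*, arXiv:2105.05968.
10. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).
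11. P. J. Huber, *A robust version of the probability ratio test*, Ann. Math. Statist. 36 (1965).
12. E. Mossel, R. O'Donnell and K. Oleszkiewicz, *Noise stability of functions with low influences: invariance and optimality*, Ann. of Math. 171 (2010), 295–341.
13. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
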